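\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{exa}{Example}

\newcommand\I[1]{[\![#1]\!]}
\newcommand\A{\Rightarrow}
\newcommand\SN{\mathrm{SN}}
\newcommand\An{\mathrm{Annot}}
\newcommand\sB{\mathsf{B}}
\newcommand\sN{\mathsf{N}}
\newcommand\fc{\mathsf{c}}
\newcommand\ff{\mathsf{f}}
\newcommand\fg{\mathsf{g}}
\newcommand\fs{\mathsf{s}}
\newcommand\half{\mathsf{half}}
\newcommand\lb{\mathsf{log}}
\newcommand\ka{\mathfrak{a}}
\newcommand\kb{\mathfrak{b}}
\newcommand\kh{\mathfrak{h}}
\newcommand\cS{\mathcal{S}}
\newcommand\cK{\mathcal{K}}
\newcommand\cR{\mathcal{R}}
\newcommand\tA{\mathtt{A}}
\newcommand\bF{\mathbb{F}}
\newcommand\bH{\mathbb{H}}
\newcommand\oT{\overline{T}}
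\newcommand\oTh{\overline{\Theta}}

\title{A short proof of the size-based termination criterion\\ for higher-order rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanqui's size-based criterion ensures that $\beta$-reduction and user-defined rewrite rules together terminate on simply-typed $\lambda$-terms, for a notion of size specified by annotating the types of constructors. Its proof rests on a detailed study of a transfinite stratification of computable terms. We give a simpler proof, in which this study is replaced by one equation, stating that constructors inhabit sized types exactly as their annotations prescribe. The criterion is correct for every solution of the equation, and the stratification is a solution.
\end{abstract}

\section{Introduction}

A rewrite relation terminates when it admits no infinite sequence of steps. We consider this property for simply-typed $\lambda$-terms, when $\beta$-reduction is combined with rules supplied by the user. Figure~\ref{fig-log} shows a standard example. In its last rule, the argument $\fs\,(\half\,x)$ of the recursive call is not a subterm of $\fs\,(\fs\,x)$. It is smaller only because $\half$ never returns more than it receives.

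\begin{figure}[ht]
\caption{Halving and binary logarithm on unary numbers\label{fig-log}}
\[
\begin{array}{r@{~\to~}l@{\qquad\qquad}r@{~}l}
\half~\mathsf{0} & \mathsf{0} & \lb~(\fs~\mathsf{0}) & \to~\mathsf{0}\\
\half~(\fs~\mathsf{0}) & \mathsf{0} & \lb~(\fs~(\fs~x)) & \to~\fs~(\lb~(\fs~(\half~x)))\\
\half~(\fs~(\fs~x)) & \fs~(\half~x) & &
\end{array}
\]
\end{figure}

Sized types record such facts. Write $\sN_a$ for the numbers of size at most $a$, and declare $\fs:\sN_\alpha\A\sN_{\alpha+1}$ and $\half:\sN_\alpha\A\sN_\alpha$. If $x$ has size $\beta$, then $\lb$ receives a number of size $\beta+2$ and calls itself on a term of type $\sN_{\beta+1}$.

The main theorem of \citet{B18} turns this reasoning into a termination criterion. It covers higher-order rules, constructors with functional arguments, arbitrary algebras of size expressions and user-defined notions of size. Our goal is to prove that theorem more simply, in the same generality. We write [B] for that article and follow the numbering of its arXiv version, where the criterion is Theorem~1. We first recall where the ingredients come from.

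\subsection{Computability-based termination}

The method of \citet{Tait} and Girard \citep{GLT} interprets each type as a set of terminating terms, called computable, and shows that well-typed terms are computable. \citet{Mendler} applied it to positive inductive types. For rewriting, one asks that right-hand sides belong to a computability closure, that is, that they be built by operations preserving computability \citep{BJO}. Like the proof in [B], ours follows this method.

\subsection{Size annotations and rewriting}

Sized types go back to \citet{HPS} and \citet{Gim}. They were developed for fixpoint definitions by, among others, \citet{Barthe}, and carried over to rewriting by \citet{B04}. \citet{BRoux} gave another correctness proof, by semantic labelling, for a simplified criterion. In these works, the size of a term is its height.

In [B], the size is determined by the annotated types of the constructors. These define size functions on ordinals, which in turn define a stratification of computable terms by transfinite recursion. Most of the proof goes into computing sizes in this stratification, in order to recover that constructors have the types one started from. \citet{Tak} extended the criterion to some rules on non-positive types, and observed that one of its conditions is superfluous. Apart from this extension, we know of no other proof for user-defined sizes.

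\subsection{Interpretations of sized types}

A sized type is usually interpreted by an iterate of a monotone operator $F$, with separate clauses for zero, successors and limits. Following \citet{SD}, \citet{Abel} uses the single clause $X_\ka=\bigcup_{\kb<\ka}F(X_\kb)$, so that the sizes of constructor arguments are existentially quantified; see also \citet{AP}. For first-order data measured by their exact height, \citet{BRiba} quantify existentially over the sizes of the arguments of each constructor reduct. These are the closest precedents of our equation. Reading an indexed type off the types of its constructors is also the usual view of inductive families \citep{Dybjer}.

\subsection{Contributions}

\begin{enumerate}
\item We isolate one equation, $(\star)$ in Definition~\ref{def-model}, which is the same at zero, successors, limits and the unbounded size $\infty$. That the stages of a solution increase, and that constructors have their annotated types, can be read directly from it. Termination follows for every solution (Theorem~\ref{thm-sn}).
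\item We show by one induction that the stratification of [B] is a solution (Lemma~\ref{lem-strat}). This gives the original criterion (Corollary~\ref{cor-B}). Finite branching and the restrictions on constructor sizes are used in this lemma only.
\end{enumerate}

Compared with [B], the termination proof does without:
\begin{itemize}
\item the computation of the size of a term from those of its reducts and arguments (Lemmas 3, 9--11 and Corollary 2 there);
\item the lemmas on unions of computability predicates, and the separate transfinite inductions showing that the stages are such predicates and increase (Lemmas 1, 2, 6 and 7);
\item the auxiliary default stratification and the convergence of the stages (Lemma 8), since $\infty$ is treated as one more size.
\end{itemize}
The treatment of a rewrite step in the final induction is that of [B]. We assume none of the results of [B], and we do not revisit its type-checking algorithms.

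\subsection{Organization of the paper}

Section~\ref{sec-terms} presents the calculus. Section~\ref{sec-size} introduces the equation and shows that the stratification solves it. Section~\ref{sec-sn} proves the criterion and compares its hypotheses with those of [B]. Section~\ref{sec-more}, which the termination proof does not use, gives two further properties of solutions and an example.

\section{Types, terms and computability}
\label{sec-terms}

In this section, we fix the calculus and prove the one fact about reduction that we need.

Two classical results will be used. By the Knaster--Tarski theorem \citep{Tarski}, a monotone map $F$ on a complete lattice has a least fixpoint, which lies below every $X$ with $F(X)\le X$. By K\"onig's lemma, a terminating term has finitely many reducts if reduction is finitely branching.

\subsection{Types and terms}

Types are built with $\A$ from a countable set of \emph{sorts}. An occurrence of a sort in a type is \emph{positive} if it lies in the left operand of an even number of arrows.

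Terms are built by application and abstraction $\lambda x^T.v$ from a countably infinite set of variables and countable sets of constructors $\fc$ and function symbols $\ff$. They are taken up to renaming of bound variables. Each constructor or function symbol $h$ has a type $\Theta(h)$. A term is \emph{well-typed} if it is typable in the usual simple type system. Terms are not assumed to be well-typed unless we say so.

\begin{dfn}[Accessible arguments, values]
Fix a well-founded order on sorts. For each constructor $\fc:T_1\A\dots\A T_n\A\sB$, some arguments are designated as \emph{accessible}. The type $T_k$ of an accessible argument may contain only $\sB$ and smaller sorts, and $\sB$ only positively. An accessible argument is \emph{recursive} if $\sB$ occurs in $T_k$. A \emph{$\sB$-value} is a term $\fc\,t_1\dots t_n$, with $\fc$ as above and arbitrary terms $t_k$.
\end{dfn}

\subsection{Rewriting}

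Fix a set $\cR$ of rules $\ff\,l_1\dots l_m\to r$, where $m$ is at most the number of arguments in $\Theta(\ff)$ and the free variables of $r$ occur in $\vec l$. Let $\to$ be the closure of $\beta$-reduction and $\cR$ under substitutions and contexts, and let $\SN$ be the set of terms from which $\to$ terminates. A \emph{reduct} is obtained by zero or more steps.

Every term is of the form $h\,t_1\dots t_n$, where the \emph{head} $h$ is not an application. A step is \emph{internal} if it takes place in some $t_i$, or in the body of $h$ when $h$ is an abstraction. Any other step is a \emph{head step}, and has one of the forms
\[
(\lambda x^T.v)\,u\,\vec w\to v\{x:=u\}\,\vec w,
\qquad\qquad
\ff\,(\vec l\theta)\,\vec w\to(r\theta)\,\vec w .
\]

\subsection{Computability}

All sorts, with or without sizes, will be interpreted by sets of the following form, which also appears in the proof of [B, Lemma 6]. For a set $P$ of $\sB$-values, let
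\[
\SN^\sB(P)=\{t\in\SN\mid\text{every reduct of $t$ that is a $\sB$-value belongs to }P\}.
\]

\begin{lem}\label{lem-head}
Let $X=\SN^\sB(P)$.
\begin{enumerate}
\item $X$ is closed under reduction. If $t$ is not a $\sB$-value and all its one-step reducts are in $X$, then $t\in X$.
\item Let $t$ be a term not headed by a constructor. Assume that its arguments, and the body of its head if any, are in $\SN$. If every reduction from $t$ made of internal steps followed by one head step ends in $X$, then $t\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
Closure under reduction is clear. To prove $t\in X$, it suffices that every reduction from $t$ that is infinite or ends in a $\sB$-value passes through $X$. In (1), it does so after its first step. In (2), internal steps can neither go on forever nor produce a value, so it does so after its first head step.
\end{proof}

Given a set of terms $\I\sB$ for each sort, put
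\[
\I{U\A V}=\{t\mid tu\in\I V\text{ for all }u\in\I U\},
\]
and call the elements of $\I T$ \emph{computable} at type $T$. Let $[\sB:X]T$ be defined like $\I T$, with $\sB$ interpreted by $X$ instead. The arrow is antitone on the left and monotone on the right. Hence $[\sB:X]T$ increases with $X$ if $\sB$ occurs only positively in $T$. We refer to this fact as \emph{positivity}.

\begin{dfn}[Standard interpretation]\label{def-std}
In the \emph{standard} interpretation, defined by induction on sorts, $\I\sB$ is the least fixpoint of the monotone map
\[
\bH^\sB(X)=\SN^\sB(\{\fc\,\vec t\mid t_k\in[\sB:X]T_k\text{ for every accessible }k\}).
\]
\end{dfn}

The next notion serves only to state the stratification of [B]. A term is \emph{neutral} if it is of the form $x\,\vec w$, or $(\lambda x^T.v)\,u\,\vec w$, or $\ff\,\vec w$ with at least as many arguments as every left-hand side headed by $\ff$. A \emph{computability predicate} is a subset of $\SN$ that is closed under reduction and contains every neutral term whose one-step reducts it contains. No value is neutral, so every set $\SN^\sB(P)$ is a computability predicate by Lemma~\ref{lem-head}(1).

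\section{Sized models}
\label{sec-size}

In this section, we state the equation, derive its consequences, and check it for the stratification.

\subsection{Size-annotated types}

As in [B], let $\kh$ be the successor cardinal of $2^\omega$. A \emph{size} is an ordinal below $\kh$, or an extra greatest element $\infty$. Sizes other than $\infty$ are \emph{proper}. We do not count $0$ as a limit ordinal.

\begin{dfn}[Size algebra]
A \emph{size algebra} is a set $\tA$ of first-order terms over size variables, with relations $\le_\tA$ and $<_\tA$ and an interpretation of each size symbol as an operation on $\kh$. A \emph{valuation} maps size variables to sizes, and is \emph{proper} if all its values are. For proper $\nu$, we require $a\nu\le b\nu$ if $a\le_\tA b$, and $a\nu<b\nu$ if $a<_\tA b$.
\end{dfn}

A \emph{size substitution} maps size variables to $\tA\cup\{\infty\}$. When a substitution or valuation is applied to $a\in\tA\cup\{\infty\}$, the result is $\infty$ if $a=\infty$ or some variable of $a$ is sent to $\infty$, and is the usual one otherwise. We call $a$ \emph{monotone} if $a\mu\le a\nu$ for all proper valuations with $\mu\le\nu$ pointwise. The same then holds for all valuations, because $\infty$ is absorbing.

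\emph{Annotated types} are built with $\A$ from the $\sB_a$, where $a\in\tA\cup\{\infty\}$ and $\sB_\infty$ is identified with $\sB$. We write $|T|$ for $T$ without its annotations, and $\An(T,\sB,\alpha)$ for the simple type $T$ with every $\sB$ replaced by $\sB_\alpha$.

\begin{dfn}[Annotated types of constructors]\label{def-cons}
Each $\fc:T_1\A\dots\A T_n\A\sB$ has an annotated type
\[
\oTh(\fc)=\oT_1\A\dots\A\oT_n\A\sB_{\sigma^\fc},\qquad\sigma^\fc\in\tA .
\]
Some accessible arguments are \emph{measured}. For these, $\oT_k=\An(T_k,\sB_k,\alpha_k)$, where $\alpha_k$ is a size variable and $\sB_k$ occurs in $T_k$, only positively. For all other arguments, $\oT_k=T_k$. Every recursive argument is measured, with $\sB_k=\sB$.
\end{dfn}

\subsection{The equation}

Let $\cS$ be a family of sets of terms $\cS^\sB_\ka$, called \emph{stages}, indexed by sorts and sizes. It interprets annotated types by $\I{\sB_a}\mu=\cS^\sB_{a\mu}$ and the above clause for arrows. In particular, $\I\sB=\cS^\sB_\infty$. For a size substitution $\psi$ and a proper valuation $\nu$, the definitions give
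\begin{equation}\label{eq-subst}
\I{T\psi}\nu=\I T(\psi\nu),\qquad\text{where $\psi\nu$ is the valuation }\alpha\mapsto(\alpha\psi)\nu .
\end{equation}

\begin{dfn}[Sized model]\label{def-model}
Let $\cK^\sB_\ka$ be the set of $\sB$-values $\fc\,\vec t$ for which there is a valuation $\mu$, called a \emph{witness}, such that
\[
\sigma^\fc\mu\le\ka\qquad\text{and}\qquad t_k\in\I{\oT_k}\mu\ \text{ for every accessible }k .
\]
The family $\cS$ is a \emph{sized model} if, for every sort $\sB$ and every size $\ka\le\infty$,
\[
\cS^\sB_\ka=\SN^\sB(\cK^\sB_\ka).\tag{$\star$}
\]
\end{dfn}

The sets $\cK^\sB_\ka$ increase with $\ka$ by definition. So the stages of a sized model increase too.

\begin{dfn}[Size of a term]
Let $\sB$ occur only positively in $T$, possibly not at all. The \emph{size} $o^\sB_T(t)$ is the least proper $\ka$ such that $t\in[\sB:\cS^\sB_\ka]T$, or $\infty$ if there is none. We write $o^\sB$ for $o^\sB_\sB$.
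\end{dfn}

If $\ka$ is proper and the stages of $\sB$ increase up to $\ka$, then positivity gives
\begin{equation}\label{eq-size}
t\in[\sB:\cS^\sB_\ka]T\iff o^\sB_T(t)\le\ka .
\end{equation}

\begin{lem}\label{lem-model}
In a sized model, the following hold for every valuation $\mu$.
\begin{enumerate}
\item $\I T\mu$ is closed under reduction, contains the variables, and is included in $\SN$.
\item If $v\{x:=u\}\in\I V\mu$ for all $u\in\I U\mu$, then $\lambda x^{|U|}.v\in\I{U\A V}\mu$.
\item Every constructor $\fc$ belongs to $\I{\oTh(\fc)}\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
By $(\star)$, Lemma~\ref{lem-head} applies to every stage.

(1) We use induction on $T=\vec U\A\sB_a$. A term $t$ is in $\I T\mu$ iff $t\,\vec u\in\cS^\sB_{a\mu}$ for all $\vec u\in\I{\vec U}\mu$, so closure under reduction is inherited from the stage. For such $\vec u$, the term $x\,\vec u$ has terminating arguments and never admits a head step. So $x\in\I T\mu$ by Lemma~\ref{lem-head}(2). Finally, if $t\in\I T\mu$, then $t\,x\dots x\in\SN$, hence $t\in\SN$.

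(2) Taking $u=x$ shows that $v\in\SN$. Write $V=\vec W\A\sB_a$, and let $u\in\I U\mu$ and $\vec w\in\I{\vec W}\mu$. Internal steps and one head step lead from $(\lambda x^{|U|}.v)\,u\,\vec w$ to a reduct of $v\{x:=u\}\,\vec w\in\cS^\sB_{a\mu}$. We conclude by Lemma~\ref{lem-head}(2).

(3) Let $t_k\in\I{\oT_k}\mu$ for all $k$. The term $\fc\,\vec t$ reduces only in its arguments, which terminate and stay in the same sets by (1). So $\fc\,\vec t\in\SN$, and $\mu$ witnesses that each of its reducts is in $\cK^\sB_{\sigma^\fc\mu}$. We conclude by $(\star)$.
\end{proof}

\subsection{The stratification is a sized model}

The hypotheses of the original criterion refer to one particular family, which we now recall [B, Definitions 8 and 16].

Let $v=\fc\,\vec t$ be a value. For a measured argument, write $o(t_k)$ for $o^{\sB_k}_{T_k}(t_k)$. Let $\mu_v$ be the least valuation such that $o(t_k)\le\alpha_k\mu_v$ for all measured $k$. It sends a variable to the largest size of an argument that it annotates, and to $0$ if there is none. The \emph{weight} of $v$ is $w(v)=\sigma^\fc\mu_v$. In [B], this is the size function $\Sigma^\fc$ applied to the sizes of $\vec t$.

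\begin{dfn}[Stratification]\label{def-strat}
The \emph{stratification} is defined by induction on sorts, then on sizes.
\begin{itemize}
\item $\cS^\sB_\infty$ is the standard interpretation of $\sB$.
\item If $\ka$ is $0$ or a successor, then $\cS^\sB_\ka=\SN^\sB(P_\ka)$, where a $\sB$-value $v=\fc\,\vec t$ is in $P_\ka$ if:
\begin{itemize}
\item[(P1)] every recursive $t_k$ is in $[\sB:\cS^\sB_{\ka-1}]T_k$ (for $\ka=0$: there is no recursive argument);
\item[(P2)] every other accessible $t_k$ is in $\I{T_k}$;
\item[(P3)] $w(v)\le\ka$.
\end{itemize}
\item If $\ka<\kh$ is a limit, then $\cS^\sB_\ka$ is the intersection of the computability predicates that include $\bigcup_{\kb<\ka}\cS^\sB_\kb$.
\end{itemize}
\end{dfn}

The definition is not circular: under (P1), the sizes needed in (P3) are determined by earlier stages. We call a value \emph{good} if $t_k\in\I{T_k}$ for each of its accessible arguments.

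\begin{lem}\label{lem-strat}
The stratification is a sized model, provided that:
\begin{itemize}
\item[(S1)] every $\sigma^\fc$ is monotone;
\item[(S2)] $\alpha_k<_\tA\sigma^\fc$ for every recursive argument $k$ of every constructor $\fc$;
\item[(S3)] $\to$ is finitely branching;
\item[(S4)] the weight of a good value is never a limit ordinal.
\end{itemize}
\end{lem}

\begin{proof}
We omit the superscript $\sB$. First, $\cS_\ka\subseteq\cS_\infty$ for all $\ka$, because each clause of Definition~\ref{def-strat} preserves this inclusion. Indeed, (P1), (P2) and positivity give $\cS_\ka\subseteq\bH(\cS_\infty)=\cS_\infty$, and $\bH(\cS_\infty)$ is a computability predicate. By positivity, a value with a witness is therefore good. Conversely, the constant valuation $\infty$ witnesses that every good value is in $\cK_\infty$. So $(\star)$ at $\infty$ is just the fixpoint equation $\cS_\infty=\bH(\cS_\infty)$.

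Next, if $\sigma^\fc\mu$ is proper, then $\alpha_k\mu<\sigma^\fc\mu$ for every recursive $k$. This follows from (S2) once we know that $\alpha_k$ occurs in $\sigma^\fc$. It does, since otherwise $\alpha_k$ could be given the value of $\sigma^\fc$, contradicting (S2).

We now prove $(\star)$ for proper $\ka$, by induction on the sort and then on $\ka$. By the induction hypothesis, the stages of smaller sorts increase, and so do those of $\sB$ below $\ka$. Let $v=\fc\,\vec t$, and let $\mu$ satisfy $\sigma^\fc\mu\le\ka$. Then $\alpha_k\mu<\ka$ for recursive $k$, so \eqref{eq-size} applies to every measured argument with $\alpha_k\mu\ne\infty$. Hence $\mu$ is a witness for $v$ iff $v$ is good and $\mu_v\le\mu$. By (S1), it follows that
\begin{equation}\label{eq-K}
v\in\cK_\ka\iff v\text{ is good and }w(v)\le\ka ,
\end{equation}
and that $\mu_v$ is then a witness.
\begin{itemize}
\item Let $\ka$ be $0$ or a successor. Conditions (P1)--(P3) imply the right-hand side of \eqref{eq-K}. Conversely, that side gives (P2) and (P3). It also gives $o(t_k)\le\alpha_k\mu_v<w(v)\le\ka$ for recursive $k$, hence (P1) by \eqref{eq-size}. So $P_\ka=\cK_\ka$.
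\item Let $\ka$ be a limit. If $v\in\cK_\ka$, then $v\in\cK_{w(v)}$, and $w(v)<\ka$ by (S4). So $\cK_\ka$ is the increasing union of the $\cK_\kb$ for $\kb<\ka$. By (S3), a term of $\SN$ has finitely many reducts. Hence
\[
\SN(\cK_\ka)=\bigcup_{\kb<\ka}\SN(\cK_\kb)=\bigcup_{\kb<\ka}\cS_\kb .
\]
This union is thus a computability predicate, and so it equals $\cS_\ka$.\qedhere
\end{itemize}
\end{proof}

\section{Termination criterion}
\label{sec-sn}

In this section, we prove the criterion in an arbitrary sized model, and then specialize it to the stratification.

\subsection{Typing with sizes}

One type system will serve both for right-hand sides and for well-typed terms. It is given in Figure~\ref{fig-typ}. Its parameter $\Delta$ is a set of pairs made of a symbol and an annotated type, and $\Gamma$ is a finite map from variables to annotated types. \emph{Subtyping} is the least quasi-order $\le$ such that:
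\begin{itemize}
\item $\sB_a\le\sB_b$ if $a\le_\tA b$ or $b=\infty$;
\item $(U\A V)\le(U'\A V')$ if $U'\le U$ and $V\le V'$.
\end{itemize}

\begin{figure}[ht]
\caption{Typing from a set $\Delta$ of declarations\label{fig-typ}}
\[
\text{(ax)}~\frac{(h,T)\in\Gamma\cup\Delta}{\Gamma\vdash_\Delta h:T}
\qquad\quad
\text{(app)}~\frac{\Gamma\vdash_\Delta t:U\A V\quad\Gamma\vdash_\Delta u:U}{\Gamma\vdash_\Delta tu:V}
\]
\[
\text{(lam)}~\frac{\Gamma,x:U\vdash_\Delta v:V}{\Gamma\vdash_\Delta\lambda x^{|U|}.v:U\A V}
\qquad\quad
\text{(sub)}~\frac{\Gamma\vdash_\Delta t:U\quad U\le V}{\Gamma\vdash_\Delta t:V}
\]
\end{figure}

\begin{lem}\label{lem-sound}
In a sized model, let $\nu$ be a proper valuation such that $h\in\I U\nu$ for all $(h,U)\in\Delta$. If $\Gamma\vdash_\Delta t:T$ and $x\theta\in\I U\nu$ for all $(x,U)\in\Gamma$, then $t\theta\in\I T\nu$.
\end{lem}

\begin{proof}
By induction on the derivation. The case (ax) is an assumption, and (app) is the definition of the arrow. For (lam), apply the induction hypothesis to $\theta$ updated by $x\mapsto u$, for each $u\in\I U\nu$, and use Lemma~\ref{lem-model}(2). For (sub), $U\le V$ implies $\I U\nu\subseteq\I V\nu$, since stages increase and the arrow is antitone on the left and monotone on the right.
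\end{proof}

\subsection{Termination conditions}

\begin{dfn}[Order on calls]\label{def-call}
Each function symbol $\ff:T_1\A\dots\A T_n\A\sB$ comes with a number $q\le n$ such that $T_1,\dots,T_q$ are sorts $\sB_1,\dots,\sB_q$, and with an annotated type
\[
\oTh(\ff)=(\sB_1)_{\alpha_1}\A\dots\A(\sB_q)_{\alpha_q}\A T_{q+1}\A\dots\A T_n\A\sB_\sigma .
\]
Here $\vec\alpha^\ff=\alpha_1,\dots,\alpha_q$ are distinct variables, and $\sigma\in\tA\cup\{\infty\}$ contains no other variable.

We fix a quasi-order $\le_\bF$ on function symbols, with well-founded strict part $<_\bF$ and equivalence $\simeq_\bF$. For $\fg\simeq_\bF\ff$, we fix a relation $<^{\fg,\ff}_\tA$ between tuples of elements of $\tA$, and a relation $<^{\fg,\ff}_\kh$ between tuples of proper sizes, such that:
\begin{itemize}
\item[(O1)] there is no infinite sequence $(\ff_i,\vec\ka_i)$ with $\vec\ka_{i+1}<^{\ff_{i+1},\ff_i}_\kh\vec\ka_i$ for all $i$;
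\item[(O2)] if $\vec a<^{\fg,\ff}_\tA\vec b$ and $\nu$ is proper, then $\vec a\nu<^{\fg,\ff}_\kh\vec b\nu$;
\item[(O3)] if $\vec\ka<^{\fg,\ff}_\kh\vec\kb$, and $\vec\kb\le\vec\kb'$ pointwise with $\vec\kb'$ proper, then $\vec\ka<^{\fg,\ff}_\kh\vec\kb'$.
\end{itemize}
Given $\varphi:\{\vec\alpha^\ff\}\to\tA$, let $\Delta(\ff,\varphi)$ be the set of pairs $(h,\oTh(h)\psi)$, with $\psi$ a size substitution, such that $h$ is a constructor, or $h<_\bF\ff$, or $h\simeq_\bF\ff$ and $\vec\alpha^h\psi<^{h,\ff}_\tA\vec\alpha^\ff\varphi$.
\end{dfn}

\begin{thm}[Termination criterion]\label{thm-sn}
Let $\cS$ be a sized model. The relation $\to$ terminates on well-typed terms if, for each rule $\ff\,l_1\dots l_m\to r$, with $\ff$ as in Definition~\ref{def-call}, we have $m\ge q$ and there are:
\begin{itemize}
\item[--] an environment $\Gamma$ giving each free variable $x$ of $r$ a type $\An(U_x,\sB^x,\alpha^x)$, where $\alpha^x$ is a size variable and $\sB^x$ occurs only positively in $U_x$, possibly not at all;
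\item[--] a substitution $\varphi:\{\vec\alpha^\ff\}\to\tA$;
\end{itemize}
satisfying the following conditions.
\begin{itemize}
\item \textbf{Monotony.} $\sigma$ is monotone.
\item \textbf{Minimality.} Whenever $l_i\theta\in\I{T_i}$ for all $i\le m$, there is a proper valuation $\nu$ such that
\[
o^{\sB^x}_{U_x}(x\theta)\le\alpha^x\nu\ \text{ for all $x$ in }\Gamma,
\qquad
\alpha_i\varphi\nu=o^{\sB_i}(l_i\theta)\ \text{ for all }i\le q .
\]
\item \textbf{Subject-reduction and decreasingness.}
$\Gamma\vdash_{\Delta(\ff,\varphi)}r:T_{m+1}\A\dots\A T_n\A\sB_{\sigma\varphi}$.
\end{itemize}
\end{thm}

\begin{proof}
\textbf{The induction order.} On pairs made of a function symbol and a valuation, put $(\fg,\rho)\prec(\ff,\mu)$ if one of the following holds:
\begin{itemize}
\item $\fg<_\bF\ff$;
\item $\fg\simeq_\bF\ff$, the sizes $\vec\alpha^\fg\rho$ are proper, and either $\vec\alpha^\ff\mu$ contains $\infty$ or $\vec\alpha^\fg\rho<^{\fg,\ff}_\kh\vec\alpha^\ff\mu$.
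\end{itemize}
In an infinite descending chain, the symbols would eventually be equivalent. From the next step on, the sizes would be proper and contradict (O1). So $\prec$ is well-founded.

\smallskip
\textbf{Function symbols.} We prove $\ff\in\I{\oTh(\ff)}\mu$ by induction on $(\ff,\mu)$. Let $t_i\in\cS^{\sB_i}_{\alpha_i\mu}$ for $i\le q$, and $t_i\in\I{T_i}$ for $q<i\le n$. We need $\ff\,\vec t\in\cS^\sB_{\sigma\mu}$. By Lemma~\ref{lem-model}(1), the $t_i$ terminate and internal steps keep them in the same sets. By Lemma~\ref{lem-head}(2), it therefore suffices to show, for all such $\vec t$, that a head step from $\ff\,\vec t$ ends in $\cS^\sB_{\sigma\mu}$.

So let $\vec t=(\vec l\theta)\,\vec w$ for a rule $\ff\,\vec l\to r$. The $l_i\theta$ are computable since stages increase, so minimality provides a proper valuation $\nu$. By \eqref{eq-size}, we have $x\theta\in\I U\nu$ for all $(x,U)\in\Gamma$. Moreover,
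\begin{equation}\label{eq-min}
\alpha_i\varphi\nu=o^{\sB_i}(t_i)\le\alpha_i\mu\qquad(i\le q).
\end{equation}

Let $(h,\oTh(h)\psi)\in\Delta(\ff,\varphi)$. If $h$ is a function symbol, then $(h,\psi\nu)\prec(\ff,\mu)$. This is clear if $h<_\bF\ff$. Otherwise the sizes $\vec\alpha^h\psi\nu$ are proper and, unless $\vec\alpha^\ff\mu$ contains $\infty$, we get $\vec\alpha^h\psi\nu<^{h,\ff}_\kh\vec\alpha^\ff\mu$ from (O2), \eqref{eq-min} and (O3). So, by the induction hypothesis, or by Lemma~\ref{lem-model}(3) if $h$ is a constructor, we have $h\in\I{\oTh(h)}(\psi\nu)$. By \eqref{eq-subst}, this set is $\I{\oTh(h)\psi}\nu$.

Hence Lemma~\ref{lem-sound} applies to the typing of $r$. As $\vec w$ are computable at the types $T_{m+1},\dots,T_n$, we obtain
\[
(r\theta)\,\vec w\in\cS^\sB_{\sigma\varphi\nu}\subseteq\cS^\sB_{\sigma\mu},
\]
where the inclusion follows from \eqref{eq-min} and monotony.

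\smallskip
\textbf{Well-typed terms.} Let $\mu$ be the constant valuation $\infty$. For every symbol $h$, it interprets the argument types of $\oTh(h)$ as those of $\Theta(h)$. Thus $h\in\I{\oTh(h)}\mu\subseteq\I{\Theta(h)}$. Variables are computable, so Lemma~\ref{lem-sound} applies with $\Delta=\Theta$, the identity substitution and any proper $\nu$. Every well-typed term is therefore computable, hence in $\SN$.
\end{proof}

\begin{cor}[Blanqui's criterion]\label{cor-B}
Assume (S1)--(S4). If every rule satisfies the conditions of Theorem~\ref{thm-sn}, with computability and sizes taken in the stratification, then $\to$ terminates on well-typed terms.
\end{cor}

\begin{proof}
By Lemma~\ref{lem-strat} and Theorem~\ref{thm-sn}.
\end{proof}

It remains to check that the hypotheses of [B, Theorem 1] imply those of this corollary.

\smallskip
\textbf{Constructors.} Definition~\ref{def-cons} and (S2) are part of [B, Definition 15]. Conditions (S3) and (S4) follow from the two global assumptions of [B, Theorem 1]: rewriting by $\cR$ is finitely branching, and no $\sigma^\fc$ is interpreted by a limit ordinal. In [B], one may also take $\sigma^\fc=\infty$. Such a constructor has no recursive argument, since $<_\tA$ relates only elements of $\tA$, and its weight is defined to be $0$. Replace this $\infty$ by a fresh size variable. The weight is still $0$, so the stratification is unchanged. The old type is an instance of the new one, so typing derivations remain valid.

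\smallskip
\textbf{Monotony.} In [B], monotonicity of $\sigma^\fc$ and $\sigma$ is expressed by asking that variables occur at positive positions. This is used there only to get monotonicity of their interpretations, which we take as the hypothesis. As for (S1), the proof in [B] assumes that $\sigma^\fc$ has no variables besides the $\alpha_k$, while its examples also take for $\sigma^\fc$ a fresh variable. Condition (S1) covers both cases.\footnote{Definition 15 of [B] puts no condition on the other variables of $\sigma^\fc$, but one is needed. Interpret a size symbol $\mathtt{n}$ by $\mathtt{n}(0)=1$ and $\mathtt{n}(\ka)=0$ for $\ka>0$. Take $\fc:\sB_{\mathtt{n}(\gamma)}$, which has size $1$, and $\ff:\sB_\alpha\A\sB$. The looping rule $\ff\,\fc\to\ff\,\fc$ meets all the other conditions, with $\alpha\varphi=\mathtt{n}(\gamma)+1$ and $\gamma\nu=1$.}

\smallskip
\textbf{Order on calls.} Conditions (O2) and (O3) are in [B, Definition 17], where (O3) is stated one coordinate at a time. The relations $<^{\fg,\ff}_\kh$ are obtained there by mapping tuples into a well-founded relation shared by equivalent symbols, which gives (O1).

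\smallskip
\textbf{Subject-reduction and decreasingness.} The computability closure of [B] has rules (lam) and (sub), and a rule typing $h\,\vec w$ from a declaration in $\Gamma\cup\Delta(\ff,\varphi)$ and typings of $\vec w$. The latter is a special case of (ax) followed by uses of (app). We claim no novelty for relaxing its side conditions; see \citet{BRoux} and \citet{Tak}.

\smallskip
\textbf{Minimality and accessibility.} Minimality is the condition of [B]. We used only the inequality $\le$ in its second part, as in the pattern condition of \citet{BRoux}.

In [B], only computable terms have a size, and there is a further condition, accessibility. It asks that each variable of $\Gamma$ be some $l_i$, or be reached from some $l_i$ through accessible arguments of values, at the corresponding type. Since $\I\sB=\bH^\sB(\I\sB)$, this makes $x\theta$ computable. We can omit this condition, because a non-computable term has size $\infty$ and so already violates minimality. Our sizes agree with those of [B] wherever the latter are defined, so the original hypothesis implies ours. Lemma~\ref{lem-proper} below confirms that, under accessibility, the size $\infty$ never arises.

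\section{Standard models}
\label{sec-more}

In this section, we consider sized models whose sets $\cS^\sB_\infty$ form the standard interpretation. We call them \emph{standard}. Under (S1)--(S4), the stratification is one.

\begin{lem}\label{lem-proper}
In a standard model, there is a proper $\kb$ such that $\cS^\sB_\kb=\cS^\sB_\infty$ for all $\sB$. Hence every computable term has a proper size.
\end{lem}

\begin{proof}
Every countable subset of the successor cardinal $\kh$ is bounded. Let $\kb<\kh$ bound all the proper sizes $o^\sB(t)$, so that $\cS^\sB_\kb$ includes every stage of $\sB$ with a proper index. Let $\mu$ be the constant valuation $\kb$, and let $\ka<\kh$ bound all the $\sigma^\fc\mu$.

We argue by induction on $\sB$. For an accessible argument of a constructor of $\sB$, the induction hypothesis gives $\I{\oT_k}\mu=[\sB:\cS^\sB_\kb]T_k$. So $\bH^\sB(\cS^\sB_\kb)\subseteq\SN^\sB(\cK^\sB_\ka)=\cS^\sB_\ka\subseteq\cS^\sB_\kb$. The least fixpoint $\cS^\sB_\infty$ is therefore included in $\cS^\sB_\kb$.
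\end{proof}

\begin{lem}\label{lem-exists}
A standard model exists even if (S1)--(S4) fail.
\end{lem}

\begin{proof}
We use induction on $\sB$. Once the smaller sorts are interpreted, the right-hand side of $(\star)$ is, by positivity, a monotone function $F$ of the family $(\cS^\sB_\ka)_{\ka\le\infty}$. Take its least fixpoint. Its stages increase, so $\cK^\sB_\infty$ is the set of good values, and $\cS^\sB_\infty$ is a fixpoint of $\bH^\sB$. If $X$ is any fixpoint of $\bH^\sB$, then $F$ maps the constant family $X$ below itself. Hence $\cS^\sB_\infty\subseteq X$.
\end{proof}

Theorem~\ref{thm-sn} can thus be used beyond the scope of Corollary~\ref{cor-B}.

\begin{exa}[Logarithm and unbounded choice]
Add to Figure~\ref{fig-log} a function symbol $\mathsf{any}:\sN$ with the rules $\mathsf{any}\to\fs^i\,\mathsf{0}$ for all $i$, so that (S3) fails. Use size expressions built from variables and the successor, with the usual order. Declare
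\[
\mathsf{0}:\sN_\alpha,\qquad\fs:\sN_\alpha\A\sN_{\alpha+1},\qquad\half:\sN_\alpha\A\sN_\alpha,\qquad\lb:\sN_\alpha\A\sN,
\]
with $\half<_\bF\lb$, and work in a standard model. By $(\star)$ and Lemma~\ref{lem-model}(3), $\fs\,t\in\cS^\sN_\ka$ iff $t\in\cS^\sN_\kb$ for some $\kb$ with $\kb+1\le\ka$, where $\infty+1=\infty$. So, if $\fs\,t$ is computable, then $t$ is too, and $o^\sN(\fs\,t)=o^\sN(t)+1$. These sizes are proper by Lemma~\ref{lem-proper}.

For the two recursive rules, take $x:\sN_\beta$ and $\alpha\varphi=\beta+2$. Minimality holds with $\beta\nu=o^\sN(x\theta)$. The recursive calls are made at sizes $\beta$ and $\beta+1$, and the right-hand sides have types $\sN_{\beta+1}\le\sN_{\beta+2}$ and $\sN$. For the other rules of $\half$ and $\lb$, take $\alpha\varphi=\beta$ and let $\beta\nu$ be the size of the argument. The rules of $\mathsf{any}$ have $q=0$ and right-hand sides of type $\sN$. So this system, combined with $\beta$-reduction, terminates on well-typed terms.
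\end{exa}

\section{Conclusion}

We have proved the size-based termination criterion from the single equation $(\star)$. The equation makes constructors computable at their annotated types without any computation of sizes, and the rest is Tait's argument with one well-founded induction on calls. The distinction between successor and limit ordinals, and the assumptions (S1)--(S4), appear only in checking that the original stratification solves the equation.

It would be interesting to know whether the same approach shortens the proofs for dependent types \citep{B04} or for non-positive types \citep{Tak}. In the second case, the right-hand side of $(\star)$ is no longer monotone, and a solution would have to be found by other means.

\end{document}
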